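\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Veronese's theorem for linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rational normal curves which meet every component of a generic
configuration of linear spaces in $\PP^n$ maximally. When the dimensions of the
components differ by at most one, we prove that such a curve exists exactly when
the count of parameters allows it, with five exceptions, one in each of
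$\PP^3,\ldots,\PP^7$. For spaces of equal dimension the only exception is five
lines in $\PP^4$. The proof turns the question into an interpolation problem on
$\PP^1\times\PP^1$, which is then solved by a descent on differential operators.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest interpolation theorems concerns rational normal curves.

\begin{thm}[Veronese]\label{Veronese}
Exactly one rational normal curve contains $n+3$ given generic points of $\PP^n$.
\end{thm}

One may try to extend this statement by changing either the curve or the
conditions imposed on it. In the first direction, Larson and Vogt \cite{LV}
determined how many generic points lie on a Brill--Noether curve of any degree
and genus. In the second, points are replaced by secant linear spaces. Wakeford
\cite{Wa} studied twisted cubics with six assigned chords, and Carlini and
Catalisano \cite{CC07} treated points together with spaces of codimension two.
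Recently Cela and Lian \cite{CL} solved the problem for rational curves of any
degree, when the conditions consist of points and a single linear space. The
general problem for rational normal curves was raised in \cite{CC09}:
\begin{quote}{\it
for which $k_1,\ldots,k_r$ does some rational normal curve of $\PP^n$ meet $r$
generic linear spaces, of dimensions $k_1-1,\ldots,k_r-1$, in $k_1,\ldots,k_r$
points respectively?}
\end{quote}
When such a curve exists the configuration is called \emph{feasible}.

Rational normal curves depend on $(n+3)(n-1)$ parameters, and a $k$-secant
$\PP^{k-1}$ imposes $k(n-k)$ conditions. Thus feasibility requires
\begin{equation}\label{count}
e:=(n+3)(n-1)-\sum_{i=1}^r k_i(n-k_i)\geq 0,
\end{equation}
see \cite[Proposition 4.1]{CC09}. The direct analogue of Theorem \ref{Veronese}
is the homogeneous case, in which all the spaces have the same dimension $i$.
For $n>i^2+5i+1$ it is decided in \cite{CC09} up to one value of $r$. Even for
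lines, two cases were left open there.

We solve the homogeneous case completely, and with it the case of any two
consecutive dimensions. As in the Alexander--Hirschowitz theorem \cite{AH}, the
count of parameters is correct apart from a short list.

\begin{thm}\label{main}
Consider a generic configuration of linear spaces of codimension at least two in
$\PP^n$, whose dimensions differ by at most one. It is feasible if and only if
\eqref{count} holds and it is not one of the following:
\begin{itemize}
\item four points and two lines in $\PP^3$;
\item five lines in $\PP^4$;
\item three lines and two planes in $\PP^5$;
\item one line and four planes in $\PP^6$;
\item four planes and one $\PP^3$ in $\PP^7$.
\end{itemize}
\end{thm}

The first three exceptions appear in \cite{CC07,CC09}. We also show that every
configuration with at most four components is feasible, and that one space of
each dimension $0,\ldots,n-2$ is feasible exactly for $n\leq 7$. This settles all
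the individual cases which \cite{CC09} lists as open. We do not classify
configurations of arbitrary dimensions, for which \eqref{count} fails to be
sufficient infinitely often \cite{CC07}.

The proof has three steps. First, feasibility is shown to be equivalent to the
emptiness of a linear system on $\PP^1\times\PP^1$. Next we let the secant spaces
become osculating spaces, a specialization familiar from \cite{EH}. The members
of the linear system can then be read as differential operators, and taking
adjoints embeds the system in a smaller one. This descent is modelled on Katz's
middle convolution algorithm \cite{Ka}, in the form given to it by Oshima for
scalar operators \cite{Os} and by Rains for noncommutative surfaces \cite{Ra}.
The version needed here is elementary and is proved from scratch. Finally, for
certain configurations of five spaces the osculating position is too special,
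and we move away from it to first order.

In Section \ref{SECdef} we fix notation.

In Section \ref{SECfeasible} we develop the three steps, for spaces of arbitrary
dimensions.

In Section \ref{SECnonfeasible} we give one argument which explains all five
exceptions.

In Section \ref{SECapp} we prove Theorem \ref{main} and discuss homogeneous
configurations and configurations with one space in each dimension.

\section{Definitions}\label{SECdef}

The ground field is $\CC$, and \emph{rnc} stands for rational normal curve.

A configuration $\Lambda_1\cup\ldots\cup\Lambda_r\subset\PP^n$ has \emph{type}
$(n;k_1,\ldots,k_r)$ if $\Lambda_i$ is a linear space of dimension $k_i-1$, with
$1\leq k_i\leq n-1$. Exponents denote repetition, so $(4;2^5)$ is the type of
five lines in $\PP^4$. A type is \emph{feasible} if for the generic configuration
of that type there is an rnc $\mathcal C$ with
$\deg(\mathcal C\cap\Lambda_i)=k_i$ for all $i$. We always write
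\[M=k_1+\ldots+k_r,\]
and we call $k_1,\ldots,k_r$ \emph{balanced} if $|k_i-k_j|\leq1$ for all $i,j$.

Let $V_a$ be the space of polynomials in one variable of degree less than $a$,
with $V_a=0$ for $a\leq0$. Elements of $V_a\otimes V_b$ are written as
polynomials $G(x,y)$. For $G\neq0$ we let $h(G)$ be the largest $h$ such that
$(x-y)^h$ divides $G$. Note that $h(G)<\min(a,b)$.

\begin{rem}\label{terms}
A binary form $\sum c_jx^jy^{D-j}$ is divisible by $(x-y)^m$ if and only if
$\sum c_jj^p=0$ for $0\leq p<m$. By the Vandermonde determinant, a non-zero form
with this property has at least $m+1$ terms.
\end{rem}

\section{Methods for feasibility}\label{SECfeasible}

\subsection{An interpolation problem}
We begin with a criterion valid for every type.

\begin{prop}\label{criterion}
The type $(n;k_1,\ldots,k_r)$ is feasible if and only if there are pairwise
coprime monic polynomials $f_1,\ldots,f_r$, of degrees $k_1,\ldots,k_r$, such that
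\[(V_n\otimes V_{M-n-2})\cap\bigcap_{i=1}^r\big(f_i(x),f_i(y)\big)=0.\]
\end{prop}

\begin{proof}
Identify the linear forms on $\PP^n$ with $V_{n+1}$. The span of the divisor
$f=0$ of degree $k$ on the standard rnc is cut out by $fV_{n+1-k}$. Hence the
type is feasible if and only if the map
\[(\sigma,f_1,\ldots,f_r)\longmapsto\big(\sigma(f_iV_{n+1-k_i})\big)_i,
\qquad\sigma\in GL(V_{n+1}),\]
dominates the product of Grassmannians. By generic smoothness and equivariance,
this means that its differential is onto at some point with $\sigma=1$. Since
surjectivity is an open condition, we may take the $f_i$ pairwise coprime.

Put $O_i=\CC[x]/(f_i)$. The target of the differential is
$\bigoplus_i\Hom(V_{n+1-k_i},O_i)$. An element $\xi\in\End(V_{n+1})$ contributes
the maps $g\mapsto\xi(f_ig)$, and the variations of $f_i$ contribute the
multiplications $g\mapsto gw$, $w\in O_i$.

For a linear map $\xi$ from $V_{m+1}$ to a $\CC[x]$-module, define
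$\delta\xi$ on $V_m$ by
\[\delta\xi(g)=\xi(xg)-x\xi(g).\]
The kernel of $\delta$ consists of the multiplications. Counting dimensions,
$\delta$ maps $\Hom(V_{m+1},O_i)$ onto $\Hom(V_m,O_i)$, and $\End(V_{n+1})$ onto
$\Hom(V_n,V_{n+2})$. So the differential is onto if and only if the natural map
\[\Phi:\Hom(V_n,V_{n+2})\longrightarrow\bigoplus_i\Hom(f_iV_{n-k_i},O_i)\]
is onto.

Let $F=\prod f_i$ and $O=\CC[x]/(F)=\bigoplus O_i$. The map $\Phi$ factors
through $\Hom(V_n,O)$. As $V_n/f_iV_{n-k_i}=O_i$, this space surjects onto the
target of $\Phi$ with kernel $\bigoplus\Hom(O_i,O_i)$. Thus $\Phi$ is onto if and
only if no non-zero functional on $\Hom(V_n,O)$ kills both the image of
$\Hom(V_n,V_{n+2})$ and all the $\Hom(O_i,O_i)$.

The sum of the finite residues of $gg'/F$ is a perfect pairing on $O$, for which
the $O_i$ are mutually orthogonal. By the residue theorem and a dimension count,
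the annihilator of the image of $V_{n+2}$ is $V_{M-n-2}$. A functional is
therefore an element $G\in V_n\otimes O$. The first condition says that
$G\in V_n\otimes V_{M-n-2}$, and the others say that $G$ vanishes in each
$O_i\otimes O_i$.
\end{proof}

\begin{rem}
The criterion is symmetric in $n$ and $M-n-2$. This reflects the classical fact
that the Gale transform of $M$ points on an rnc of $\PP^n$ lies on an rnc of
$\PP^{M-n-2}$, see \cite{EP}.
\end{rem}

\subsection{Osculating spaces}
Fix distinct $t_1,\ldots,t_r\in\CC$. We want to apply Proposition
\ref{criterion} with $f_i=(x-t_i)^{k_i}$. The descent will force us to consider
slightly more general conditions.

A \emph{datum} is a collection of integers $\dd=(a,b;k_1,\ldots,k_r;u,v)$ with
$k_i,u,v\geq0$ and $a+b+2=M$. We let $T(\dd)$ be the space of those
$G\in V_a\otimes V_b$ such that
\[(x-y)^{u+v}\,G\in\big((x-t_i)^{k_i+u},(y-t_i)^{k_i+v}\big)
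\qquad\text{for }i=1,\ldots,r.\]
An \emph{initial datum} of the type $(n;k_1,\ldots,k_r)$ is one with these $k_i$,
with $u=v=0$ and with $\{a,b\}=\{n,M-n-2\}$. By Proposition \ref{criterion}, a
type is feasible as soon as $T(\dd)=0$ for an initial datum.

Given $0\neq G\in T(\dd)$, write $G=(x-y)^h\widetilde G$ with $h=h(G)$. Let
$\mu_i$ be the multiplicity of $\widetilde G$ at $(t_i,t_i)$, and let $E_i$ be
the form of degree $\mu_i$ with which $\widetilde G(x+t_i,y+t_i)$ begins.

\begin{lem}\label{diagonal}
With this notation the following hold.

{\rm i)} $\mu_i\geq k_i-\min\{\lceil h/2\rceil,\ \max(a-k_i,0)\}$.

{\rm ii)} If $u=v=0$, $h$ is odd and $\mu_i=k_i-(h+1)/2$, then $E_i$ is
symmetric.

{\rm iii)} $\sum\mu_i\leq M-4-2h$. If equality holds, then all $E_i(1,1)\neq0$ and
\[\sum_{i=1}^r\rho_i=a-b,\qquad\text{where}\quad
\rho_i=\frac{\partial_xE_i-\partial_yE_i}{E_i}(1,1).\]
Here $\rho_i=0$ if $E_i$ is symmetric.
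\end{lem}

\begin{proof}
i) Drop the index $i$, and assume that $w=k-\mu$ is positive. The form
$(x-y)^{u+v+h}E$ lies in $(x^{k+u},y^{k+v})$, and by Remark \ref{terms} it has at
least $u+v+h+1$ terms. In its degree there are $\max(0,u+h+1-w)$ monomials
divisible by $y^{k+v}$, and $\max(0,v+h+1-w)$ divisible by $x^{k+u}$. Neither
number reaches $u+v+h+1$, so both are positive, and at least $v+w$ terms of the
form are divisible by $x^{k+u}$. This gives $2w\leq h+1$. It also gives
$w\leq a-k$, because the form has degree less than $a+u+v$ in $x$.

ii) Now $(x-y)^hE$ has degree $k+(h-1)/2$. In this degree the ideal $(x^k,y^k)$
has at most $h+1$ monomials, so it contains no non-zero multiple of
$(x-y)^{h+1}$. But it contains $(x-y)^h(E(x,y)-E(y,x))$, which is such a multiple.

iii) The polynomial $\widetilde G(x,x)$ is non-zero, has degree at most
$a+b-2-2h=M-4-2h$, and vanishes to order at least $\mu_i$ at $t_i$. This proves
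the inequality. In case of equality $\widetilde G(x,x)$ is a constant multiple of
$\prod(x-t_i)^{\mu_i}$. Hence $E_i(1,1)\neq0$, and the monomial
$x^{a-1-h}y^{b-1-h}$ occurs in $\widetilde G$. The restriction of
$(\partial_x\widetilde G-\partial_y\widetilde G)/\widetilde G$ to the diagonal
then has residue $\rho_i$ at $t_i$, has no other finite poles, and equals
$(a-b)/x+O(x^{-2})$ at infinity. Apply the residue theorem.
\end{proof}

\begin{cor}\label{vanishing}
We have $T(\dd)=0$ if $r\leq4$, or if $\min(a,b)\leq1$, or if $k_i\geq a$ for all
$i$. In particular, every type with at most four components is feasible.
\end{cor}

\begin{proof}
For a non-zero $G$, part i) of the lemma would give $\sum\mu_i\geq M-2-2h$ in the
first case and $\sum\mu_i\geq M$ in the other two. This contradicts part iii).
\end{proof}

\subsection{Differential operators}
We recall how apolarity converts polynomials in two variables into differential
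operators.

\begin{lem}\label{dictionary}
For $A\geq1$ and $H\in V_A\otimes V_B$ consider the differential operator
\[P_H=\sum_{j=0}^{A-1}(-1)^j\,(\partial_x^{A-1-j}H)(x,x)\,\partial^j.\]
Then $H\mapsto P_H|_{V_A}$ is an isomorphism $V_A\otimes V_B\to\Hom(V_A,V_B)$.
If $H\neq0$, the order of $P_H$ is $A-1-h(H)$. For $0\leq p\leq A$ and $q\geq0$,
we have $H\in((x-t)^p,(y-t)^q)$ if and only if $P_H$ sends the multiples of
$(x-t)^{A-p}$ in $V_A$ to multiples of $(x-t)^q$.
\end{lem}

\begin{proof}
For $g,\tilde g\in V_A$ the expression
$[g,\tilde g]=\sum_j(-1)^jg^{(j)}(z)\tilde g^{(A-1-j)}(z)$ has derivative zero,
so it does not depend on $z$. Taking $z=t$ shows that it is a perfect pairing,
for which the multiples of $(x-t)^{A-p}$ form the annihilator of the multiples of
$(x-t)^p$. Taking $z=y$ shows that $[g,H(\cdot,y)]=(P_Hg)(y)$. This proves the
first and last assertions. The order is read off from the definition.
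\end{proof}

The next result is the key to the paper.

\begin{prop}\label{descent}
Let $\dd=(a,b;k_1,\ldots,k_r;u,v)$ be a datum with $r\geq4$, $a,b\geq1$,
$v\geq u$, and $k_i\leq a$ for all $i$. Define a datum $\dd'$ by
\[k_i'=a-k_i,\quad a'=\sum k_i'-a-2,\quad b'=a,\quad u'=v,\quad v'=(r-2)v+2-u.\]
Then $v'\geq u'$, and there is an injective linear map $T(\dd)\to T(\dd')$ which
preserves $h$.
\end{prop}

\begin{proof}
Clearly $v'\geq v=u'$. Set
\[s=u+v,\quad A=a+s,\quad B=b+s,\quad c_i=k_i'+v,\quad q_i=k_i+v,\]
\[f=\prod(x-t_i)^{c_i},\qquad g=\prod(x-t_i)^{q_i}.\]
Let $0\neq G\in T(\dd)$, and let $P$ be the operator attached to
$(x-y)^sG\in V_A\otimes V_B$. It has order $a-1-h(G)$ and maps $V_A$ to $V_B$.
It sends the multiples of $(x-t_i)^{c_i}$ in $V_A$ to multiples of
$(x-t_i)^{q_i}$. We first show that, because the order is small, these properties
extend beyond $V_A$.

For a coordinate $z=x-t$ and $m\in\mathbb Z$ write
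\[P(z^m)=\sum_w\pi_w(m)\,z^{m-w}.\]
Each $\pi_w$ is a polynomial of degree less than $a$. If $w>0$ it vanishes at
$0,\ldots,w-1$, since $P$ has polynomial coefficients.

\emph{Claim 1: $P$ maps $f\CC[x]$ into $g\CC[x]$.}
Take $t=t_i$. We need $\pi_w(m)=0$ whenever $m\geq c_i$ and $m-w<q_i$. This is
known for $m<A$. If some $m\geq A$ satisfies $m-w<q_i$, then $w>A-q_i=k_i'+u$,
and $\pi_w$ vanishes on
\[\{0,\ldots,w-1\}\cup\{c_i,\ldots,A-1\}.\]
If $w\geq c_i$ this set has at least $A\geq a$ elements. Otherwise it has
$w+k_i+u>a$ elements. In both cases $\pi_w=0$.

\emph{Claim 2: $P(x^m)=O(x^{B-1})$ at infinity, for every integer $m<A$.}
Take $t=0$. We need $\pi_w(m)=0$ whenever $m<A$ and $m-w\geq B$. This is known
for $m\geq0$. If some $m<0$ satisfies $m-w\geq B$, then $\pi_w$ vanishes at
$0,\ldots,A-1$, and again $\pi_w=0$.

Let $P^*$ be the formal adjoint of $P$, and put
\[P'=f\circ P^*\circ g^{-1}=(g^{-1}\circ P\circ f)^*.\]
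By Claim 1 the operator $g^{-1}\circ P\circ f$ preserves $\CC[x]$, so it has
polynomial coefficients. Hence the same holds for $P'$, which has the same order
as $P$. Since $P^*$ has polynomial coefficients, $P'$ sends multiples of
$(x-t_i)^{q_i}$ to multiples of $(x-t_i)^{c_i}$.

Let $s'=u'+v'=rv+2-s$. Then
\[\deg g-B=a+s',\qquad \deg f-A=a'+s'.\]
For $\varphi\in V_{a+s'}$ we have $\varphi/g=O(x^{-B-1})$. By Claim 2,
\[\Res_\infty\big(x^mP^*(\varphi/g)\big)=\Res_\infty\big(P(x^m)\,\varphi/g\big)=0
\qquad\text{for all }m<A.\]
Thus $P^*(\varphi/g)=O(x^{-A-1})$, that is, $P'$ maps $V_{a+s'}$ to $V_{a'+s'}$.

An operator of order less than $a$ is determined by its restriction to
$V_{a+s'}$. So Lemma \ref{dictionary} gives $P'=P_{H'}$ for a non-zero
$H'\in V_{a+s'}\otimes V_{a'+s'}$ with $h(H')=s'+h(G)$. As
$a+s'-q_i=k_i'+v'$ and $c_i=k_i'+u'$, it also gives
\[H'\in\big((x-t_i)^{k_i'+v'},(y-t_i)^{k_i'+u'}\big).\]
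The required map is $G\mapsto H'(y,x)/(x-y)^{s'}$.
\end{proof}

\begin{ex}
Take six $\PP^4$'s in $\PP^7$, for which $e=0$. The proposition gives
\[T(7,21;5^6;0,0)\hookrightarrow T(3,7;2^6;0,2)\hookrightarrow T(1,3;1^6;2,10).\]
The last space is zero by Corollary \ref{vanishing}, so the type is feasible.
\end{ex}

\subsection{Five spaces}
Osculating spaces do not always suffice. For five planes in $\PP^6$ the space
$T(6,7;3^5;0,0)$ contains $(x-y)^5$. We now show that elements of this kind
disappear when one of the $f_i$ is perturbed.

\begin{prop}\label{five}
Let $\dd$ be an initial datum of a type with $r=5$, and assume $a\neq b$.

{\rm i)} Every non-zero $G\in T(\dd)$ has $h(G)\geq5$.

{\rm ii)} If all $k_i\geq3$, and every non-zero $G\in T(\dd)$ has $h(G)=5$, then
the type is feasible.
\end{prop}

\begin{proof}
i) Lemma \ref{diagonal} gives $M-5\lceil h/2\rceil\leq\sum\mu_i\leq M-4-2h$. This
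excludes $h=0,1,2,4$. If $h=3$ there is equality throughout, so all the $E_i$ are
symmetric and $a=b$, a contradiction.

ii) We may assume $t_1=0$. Write $k=k_1$ and take
\[f_1=x^k+\varepsilon x^{k-3},\qquad f_i=(x-t_i)^{k_i}\quad(i\geq2).\]
Let $R_\varepsilon:V_a\otimes V_b\to\bigoplus V_{k_i}\otimes V_{k_i}$ send a
polynomial to its remainders modulo the ideals $(f_i(x),f_i(y))$, and expand
$R_\varepsilon=R_0+\varepsilon R_1+\ldots$. By Proposition \ref{criterion} it is
enough to prove that $R_\varepsilon$ is injective for generic $\varepsilon$. If
it is not, its kernel contains a polynomial $G+\varepsilon G_1+\ldots$ in
$\varepsilon$ with $G\neq0$. Then
\begin{equation}\label{firstorder}
G\in T(\dd),\qquad R_1G\in\operatorname{Im}R_0.
\end{equation}

\emph{Step 1: two functionals vanishing on $\operatorname{Im}R_0$.}
For $\nu=1,2$ consider the operator
$\psi=\alpha_2\partial^2+\alpha_1\partial+\alpha_0$, where
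\[\alpha_2=x^\nu\prod_{i=2}^5(x-t_i),\qquad
\alpha_1=\alpha_2\Big(\frac\gamma x+\sum_{i=2}^5\frac{1-k_i}{x-t_i}\Big),\]
\[\begin{array}{lll}
\gamma=1-k,&\alpha_0=\beta x^3&\text{if }\nu=1,\\[2pt]
\gamma=b-a+2-k,\quad&\alpha_0=(a-1)(a-2)x^4+\beta x^3\quad&\text{if }\nu=2.
\end{array}\]
If $\nu=1$, then $\psi$ raises degrees by at most three. If $\nu=2$, the
coefficient of $x^5$ in $\alpha_1$ is $4-2a$, so
\[\psi(x^m)=(m-a+1)(m-a+2)\,x^{m+4}+\text{lower terms}.\]
In both cases we choose $\beta$ so that $x^{a+2}$ does not occur in
$\psi(x^{a-1})$. Then $\psi(V_a)\subset V_{a+2}$.

Moreover $\psi$ preserves each ideal $((x-t_i)^{k_i})$. Indeed, if $t_i$ is a
simple zero of $\alpha_2$ and $z=x-t_i$, then
$\psi(z^m)=\alpha_2'(t_i)\,m(m-k_i)z^{m-1}+O(z^m)$. At the double zero, $\psi$
does not lower the order of vanishing.

Let $F=\prod(x-t_i)^{k_i}$, let $\psi$ act on the variable $x$, and put
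\[\lambda_\nu(H_1,\ldots,H_5)=\sum_{i=1}^5\Res_{t_i}\frac{(\psi H_i)(x,x)}{F(x)}.\]
The $i$-th term depends only on $H_i$ modulo $((x-t_i)^{k_i},(y-t_i)^{k_i})$. For
$H\in V_a\otimes V_b$ the degree of $(\psi H)(x,x)$ is at most $a+b=M-2$. So
$\lambda_\nu$ vanishes on $\operatorname{Im}R_0$ by the residue theorem.

\emph{Step 2: their values on $R_1G$.}
Let $U$ be the sum of the terms of $G$ which are divisible by $x^k$. The other
terms are divisible by $y^k$. Only the first component of $R_1G$ can be non-zero,
and it is represented by
\[N=-x^{-3}U-y^{-3}(G-U)=-(x^{-3}-y^{-3})\,U-y^{-3}G.\]
As $(x-y)^3$ divides $G$, on the diagonal we get
\[\psi N=3x^{-5}\alpha_2\Big(2x\,\partial_xU-4U+\frac{x\alpha_1}{\alpha_2}\,U\Big).\]
The form of lowest degree in $G$ is $(x-y)^5E_1=\sum c_jx^jy^{D-j}$, where
$D=\mu_1+5$. Put
\[\xi_j=2j-D,\qquad S=\sum_{j\geq k}c_j,\qquad S'=\sum_{j\geq k}c_j\xi_j.\]
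On the diagonal, the expression in parentheses is
$(S'+(D-4+\gamma)S)\,x^D+O(x^{D+1})$. If $D+\nu=k+4$, then
$\lambda_\nu(R_1G)$ is a non-zero constant times the displayed coefficient. By
\eqref{firstorder},
\begin{equation}\label{relation}
S'+(D-4+\gamma)S=0\qquad\text{if }D+\nu=k+4.
\end{equation}

\emph{Step 3: conclusion.}
By Remark \ref{terms} we have $\sum c_j\xi_j^p=0$ for $0\leq p\leq4$. We shall use
that the functions $1,z,\ldots,z^{m-2},z^m$ are independent on any $m\geq2$
distinct non-negative numbers: their determinant is the Vandermonde determinant
times the sum of the numbers. By Lemma \ref{diagonal}, $\mu_i\geq k_i-3$ for all
$i$.

Case $\mu_1=k-3$. Here $D=k+2$ and $E_1$ is symmetric, so $c_{D-j}=-c_j$. The
coefficient $c_j$ vanishes unless $j\geq k$ or $D-j\geq k$. The relations with
$p=1,3$ therefore give $S'=0$ and $\sum_{j\geq k}c_j\xi_j^3=0$. With $\nu=2$,
\eqref{relation} reads $S'+(b-a)S=0$, so $S=0$ as well. The three numbers
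$\xi_j$, $j\geq k$, are distinct and positive. Hence all the $c_j$ vanish, which
is absurd.

Case $\mu_1\geq k-2$. Now equality holds in Lemma \ref{diagonal} iii). Thus
$D=k+3$, the forms $E_2,\ldots,E_5$ are symmetric, and $\rho_1=a-b\neq0$. With
$\nu=1$, \eqref{relation} reads $S'=0$. Together with $\sum c_j\xi_j=0$ this gives
$\sum c_j|\xi_j|=0$. So $\sum c_j|\xi_j|^p=0$ for $p=0,1,2,4$. When $c_j\neq0$,
the number $|\xi_j|$ is one of $k-3,k-1,k+1,k+3$. It follows that
$c_j+c_{D-j}=0$ for all $j$. Then $E_1$ is symmetric and $\rho_1=0$, a
contradiction.
\end{proof}

\section{A method for non-feasibility}\label{SECnonfeasible}

When $M=2n+2$, the two variables in Proposition \ref{criterion} can be exchanged.
The resulting obstruction is close to the B\'ezout argument with quadrics of
\cite[Proposition 4.4]{CC09}, but it needs no information on Hilbert functions.

\begin{prop}\label{skew}
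If $M=2n+2$ and $\sum\binom{k_i}2<\binom n2$, then $(n;k_1,\ldots,k_r)$ is not
feasible.
\end{prop}

\begin{proof}
For any choice of the $f_i$, the reduction map
$\bigwedge^2V_n\to\bigoplus\bigwedge^2\big(\CC[x]/(f_i)\big)$ has a non-zero
kernel. An element of this kernel is a skew-symmetric $G\in V_n\otimes V_n$ lying
in all the ideals $(f_i(x),f_i(y))$. Apply Proposition \ref{criterion}.
\end{proof}

\begin{cor}\label{exceptions}
The types
\[(3;2^2,1^4),\quad(4;2^5),\quad(5;3^2,2^3),\quad(6;3^4,2),\quad(7;4,3^4),\]
which are those listed in Theorem \ref{main}, satisfy \eqref{count} and are not
feasible.
\end{cor}

\begin{proof}
The values of $e$ are $0,1,2,1,0$. In each case $M=2n+2$, and the inequality of
Proposition \ref{skew} reads $2<3$, $5<6$, $9<10$, $13<15$, $18<21$.
\end{proof}

\section{Applications}\label{SECapp}

\subsection{Balanced configurations}
For a datum $\dd$ put
\[e(\dd)=\sum k_i(k_i-1)-(a-1)(b-1).\]
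Since $a+b+2=M$, for $m=a$ and also for $m=b$ we have
\begin{equation}\label{invariant}
e(\dd)=(m+3)(m-1)-\sum k_i(m-k_i).
\end{equation}
Hence $e(\dd)=e$ for an initial datum, and $e(\dd')=e(\dd)$ in Proposition
\ref{descent}. Call $\dd$ \emph{reduced} if $2M\leq r\min(a,b)$. The descent will
stop at reduced data, and there are very few of these.

\begin{lem}\label{reduced}
Let $\dd$ be a reduced datum with balanced $k_i$, $r\geq5$, $\min(a,b)\geq2$ and
$e(\dd)\geq0$. Up to exchanging $a$ and $b$, the list $(a,b;k_1,\ldots,k_r)$ is
one of
\[(3,3;2^2,1^4),\quad(3,4;2^3,1^3),\]
where $r=6$, or one of
\[(4,4;2^5),\quad(5,5;3^2,2^3),\quad(6,6;3^4,2),\]
\[(6,7;3^5),\quad(7,7;4,3^4),\quad(7,8;4^2,3^3),\]
where $r=5$.
\end{lem}

\begin{proof}
Let $m=\min(a,b)$. Then $2m+2\leq M\leq rm/2$. As the $k_i$ are balanced,
$k_i\leq\lceil m/2\rceil$ for all $i$.

Case $m=2c$. By \eqref{invariant},
\[0\leq\sum k_i(c-k_i)\leq c(4c+4-M)-3.\]
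Hence $c\geq2$, and $M$ is $4c+2$ or $4c+3$. An index with $0<k_i<c$ contributes
at least $c-1$ to the sum. So the number $z$ of such indices is at most one, and
$z=0$ if $M=4c+3$. Some $k_i$ must then equal $c$, so none is zero and
$M=rc-z$. Thus $(r-4)c$ is $2$ or $3$. This gives $(4,4;2^5)$, $(6,6;3^4,2)$ and
$(6,7;3^5)$.

Case $m=2c+1$. Now $\sum k_i(m-k_i)\leq4c(c+2)$. If all $k_i\leq c$, the left
side is at least $(c+1)(4c+4)$, which is too large. So every $k_i$ is $c$ or
$c+1$, and the inequality becomes $(r-4)(c+1)\leq4$. Either $r=6$ and $c=1$, or
$r=5$ and $c\leq3$. The bounds $4c+4\leq M\leq rm/2$ give the other five lists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We know that the conditions are necessary, by \eqref{count} and Corollary
\ref{exceptions}. Conversely, take a balanced type with $e\geq0$ which is not
exceptional. Let $\dd_0$ be its initial datum with $a_0\leq b_0$. If
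$T(\dd_0)=0$ we are done. So assume $T(\dd_0)\neq0$; then $r\geq5$ by Corollary
\ref{vanishing}.

Starting from $\dd_0$ we construct balanced data satisfying
\[T(\dd)\neq0,\qquad e(\dd)=e,\qquad v\geq u,\qquad
\text{and either }a\leq b\text{ or }2M<rb.\]
Suppose that such a datum is not reduced. The last condition shows that
$\min(a,b)=a$, so $2M>ra$. By Corollary \ref{vanishing} some $k_i$ is less than
$a$, hence all are at most $a$. Proposition \ref{descent} applies and gives
$\dd'$ with
\[M'=ra-M<ra/2=rb'/2.\]
Thus $\dd'$ has the same properties, and $M'<M$. After finitely many steps we
reach a reduced datum $\dd$, together with an injection
$T(\dd_0)\to T(\dd)$ preserving $h$. By Corollary \ref{vanishing} we have
$\min(a,b)\geq2$, so $\dd$ appears in Lemma \ref{reduced}.

Case $r=6$. Let $0\neq G\in T(\dd)$, so that $h\leq2$. Lemma \ref{diagonal} gives
\[M-6\lceil h/2\rceil\leq\sum\mu_i\leq M-4-2h.\]
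Hence $h=1$, equality holds, and $\mu_i=k_i-1$. For each of the $a+b-4$ indices
with $k_i=2$ the form $E_i$ is linear, and $x^{u+1}y^{v+1}$ does not occur in
$(x-y)^{u+v+1}E_i$. So $E_i$ is proportional to $(v+1)x+(u+1)y$, and Lemma
\ref{diagonal} iii) becomes
\begin{equation}\label{six}
(a+b-4)\,\frac{v-u}{u+v+2}=a-b.
\end{equation}
If no step was made, then $u=v=0$, so $a=b=3$ and the type is exceptional. For
$r=6$ each step replaces $(u+1,v+1)$ by $(v+1,\,4(v+1)-(u+1))$. After one or more
steps we therefore have $v+1\geq3(u+1)$, and the fraction in \eqref{six} is at
least $1/2$. Then \eqref{six} fails both for $a=b=3$ and for
$\{a,b\}=\{3,4\}$. So this case does not occur.

Case $r=5$. A non-zero $G\in T(\dd)$ has $h<\min(a,b)\leq7$. The value $h=6$ is
impossible, since it would give $M-15\leq\sum\mu_i\leq M-16$. Hence
$h(G)\leq5$ for every non-zero $G\in T(\dd_0)$.

Suppose $a_0=b_0$. If no step was made, the type is exceptional by Lemma
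\ref{reduced}. If a step was made, then $2(2a_0+2)>5a_0$, so that $M_0\leq8$.
This is impossible, because $M$ decreases at each step and ends with a value at
least $10$.

Thus $a_0<b_0$. By Proposition \ref{five} i), every non-zero $G\in T(\dd_0)$ has
$h(G)=5$. As such a $G$ exists, $a_0\geq6$ and $M_0\geq15$. The type is balanced,
so all its $k_i$ are at least $3$. It is feasible by Proposition \ref{five} ii).
\end{proof}

\begin{ex}
For $n\geq3$, a generic configuration of $p$ points and $l$ lines in $\PP^n$ is
feasible if and only if $p(n-1)+2l(n-2)\leq(n+3)(n-1)$ and $(n,p,l)$ is neither
$(3,4,2)$ nor $(4,0,5)$.
\end{ex}

\subsection{Homogeneous configurations}
For spaces of one dimension, Theorem \ref{main} takes the following form. The
case $i=0$ is the existence part of Theorem \ref{Veronese}.

\begin{cor}\label{homogeneous}
Let $0\leq i\leq n-2$. There is an rnc which is $(i+1)$-secant to each of $r$
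generic $i$-dimensional linear spaces of $\PP^n$ if and only if
\[r\leq\frac{(n+3)(n-1)}{(i+1)(n-1-i)}\qquad\text{and}\qquad(n,i,r)\neq(4,1,5).\]
\end{cor}

In particular five lines in $\PP^5$ and six lines in $\PP^7$, the cases missing
from \cite[Proposition 5.2]{CC09}, are feasible.

\begin{ex}
For a feasible type, the curves maximally secant to the generic configuration
form a family of dimension $e$. So when $e=0$ their number is finite and
positive, as in the theorems of Veronese and Wakeford. For the type $(k+j;k^r)$,
the equation $e=0$ reads
\[k^2+j^2+2k+2j-3=(r-2)kj.\]
It is preserved by $(k,j)\mapsto(j,(r-2)j-k-2)$. Starting from $(1,r-4)$ if
$r\geq6$, and from $(3,3)$ if $r=5$, we get infinitely many such types for each
$r\geq5$. For $r=5$, the numbers $k,j$ may be any two consecutive terms, in
either order, of $3,3,4,7,15,36,\ldots$; for $r=6$, of $1,2,5,16,57,\ldots$.
\end{ex}

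\subsection{One space in each dimension}
Lemma \ref{diagonal} also applies to types which are far from balanced. We use it
to complete \cite[Proposition 5.3]{CC09}.

\begin{prop}
The type $(n;1,2,\ldots,n-1)$ is feasible if and only if $n\leq7$.
\end{prop}

\begin{proof}
Here $e=(n+3)(n-1)-\binom{n+1}3$, which is negative for $n\geq8$. For $n\leq5$
use Corollary \ref{vanishing}. For $n=6,7$ take the initial datum with $a=n$ and
$k_i=i$, and suppose $0\neq G\in T(\dd)$. By Lemma \ref{diagonal},
\[M-\sum_{i=1}^{n-1}\min\{\lceil h/2\rceil,\,i,\,n-i\}\leq\sum\mu_i\leq M-4-2h.\]

For $n=6$ and $h=0,\ldots,5$ the left side is $15,10,10,7,7,6$, while the right
side is $11-2h$. This is impossible.

For $n=7$ and $h=0,\ldots,6$ the left side is $21,15,15,11,11,9,9$, while the
right side is $17-2h$. So $h$ is $1$ or $3$, equality holds, and
$\sum\rho_i=7-12=-5$. If $h=1$, all the $E_i$ are symmetric and the sum is zero.
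If $h=3$, then $E_1$ is constant, $E_2,\ldots,E_5$ are symmetric, and
$\mu_6=5$. The form $(x-y)^3E_6$ lies in $(x^6,y^6)$ and has degree at most $6$
in $x$, so it is a combination of $x^6y^2,x^2y^6,xy^7,y^8$. By Remark \ref{terms}
it is unique up to a scalar, and we find
\[E_6=y^2(x^3+3x^2y+6xy^2+10y^3).\]
The sum is then $\rho_6=-7/2$, again a contradiction. Hence $T(\dd)=0$.
\end{proof}

\end{document}
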